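\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof that the Hot Spots constant is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B50, 35J05, 35P15.}

\begin{abstract}
Let $u$ be a first nontrivial Neumann eigenfunction of a smooth, bounded, connected domain $D \subset \mathbb{R}^d$. Steinerberger showed that the maximum of $u$ is at most 60 times its maximum on the boundary. We give a short proof of
$$ \max_{\overline{D}} u \leq 47 \cdot \max_{\partial D} u $$
by averaging against the weight $e^{-a|x|}$. The argument uses integration by parts and the Faber--Krahn inequality. It produces one explicit formula, which covers all dimensions and all Neumann eigenvalues below the first Dirichlet eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}
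Throughout, $D \subset \mathbb{R}^d$ is a bounded, connected domain with smooth boundary and $u \not\equiv 0$ is a real solution of
\begin{align*}
-\Delta u &= \mu u \quad \mbox{in}~D,\\
\frac{\partial u}{\partial \nu} &= 0 \quad \mbox{on}~\partial D.
\end{align*}
We write $\mu_1$ for the smallest positive eigenvalue of this problem and $\lambda_1$ for the smallest Dirichlet eigenvalue of $D$. Rauch's Hot Spots Conjecture predicted that, for $\mu = \mu_1$, the extrema of $u$ lie on $\partial D$. A recent preprint \cite{openai} announces a proof for simply connected planar domains. The conjecture fails for some planar domains with holes \cite{bw} and for some convex domains in high dimensions \cite{dios}.

\section{Results}
\subsection{Main Result.} Steinerberger \cite{stein} proved that the conjecture never fails by more than a factor of 60. Mariano, Panzo \& Wang \cite{mpw} lowered the constant, and de Dios Pont, Hsu \& Taylor \cite{dht} found its optimal value in each dimension ($3.1642\dots$ in the plane). Our aim is a simpler proof of Steinerberger's theorem.

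\begin{thm}[Abridged Version] If $\mu = \mu_1$ then, in every dimension,
$$ \max_{\overline{D}} u \leq 47 \cdot \max_{\partial D} u.$$
\end{thm}

\textit{Remarks.}
\begin{enumerate}
\item The proof gives the constant $20$ for $d=3$, the constant $13.2$ for $d=4$ and the limit $e$ as $d \rightarrow \infty$. The corresponding values in \cite{stein} are $23$, $15$ and $\sqrt{e^e}$.
\item In low dimensions, the constants in \cite{dht, mpw} are much smaller than ours. Their limit $\sqrt{e}$, which is optimal, is recovered in \S 3.5.
\end{enumerate}

\subsection{Other eigenfunctions.} The general theorem of \cite{stein} allows any $\mu < \lambda_1$, with a constant depending only on $\mu/\lambda_1$ and $d$. We obtain it in closed form.

\begin{thm}[General Version] If $\mu < \lambda_1$, then
$$ \max_{\overline{D}} u \leq (1+2\delta) \left(1 + \frac{\delta}{2}\right)^{\frac{d+1}{2}} \max_{\partial D} u, \qquad \mbox{where} \quad \delta = \frac{\mu}{\lambda_1 - \mu}.$$
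\end{thm}

\subsection{Other proofs.} The proof in \cite{stein} combines reflected Brownian motion, heat kernel estimates, the Faber--Krahn and Szeg\H{o}--Weinberger inequalities and a numerical optimization. The proof in \cite{mpw} follows the same plan with a sharper semigroup estimate due to Vogt \cite{vogt}. The shortest earlier proof we know is in \cite[\S 2]{dht} and treats $\mu = \mu_1$. It bounds $u$ by the solution of an auxiliary boundary value problem and constructs that solution by a fixed point iteration. It then applies Talenti's rearrangement theorem to each iterate and uses the Szeg\H{o}--Weinberger inequality to arrive at an expression in Bessel functions.

Here the general version comes from testing the equation against two functions. The abridged version needs one further quoted result, the Faber--Krahn inequality.

Several ingredients are borrowed. Inequality \eqref{weak} below is a form of Kato's inequality \cite{kato}. Lemma 1 is a weighted energy estimate in the manner of Agmon \cite{agmon}. The closest precedent for our use of it is the work of Vogt \cite{vogt}, who employs the same weights to pass from $L^2$ to $L^{\infty}$ for the heat semigroup. Lemma 3 is known (see \S 3.3). What shortens the proof is that the weight of Lemma 1 also satisfies an exact mean value inequality, Lemma 2, so that no semigroup is needed.

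\section{Proof}
The argument has four steps.
\begin{enumerate}
\item \S 3.1 bounds a weighted average in terms of the boundary maximum.
\item \S 3.2 bounds the interior maximum in terms of the same average.
\item \S 3.3 compares $\mu_1$ with $\lambda_1$.
\item \S 3.4 deduces both versions of the theorem.
\end{enumerate}
Integrals are taken over $\mathbb{R}^d$ unless indicated otherwise.

\subsection{An upper bound on an average.} The general version is trivial for $\mu = 0$, so let $0 < \mu < \lambda_1$. Then $u$ has mean zero and $M = \max_{\overline{D}} u$ is positive. If $M$ is attained on $\partial D$, there is nothing to prove. Otherwise, translate so that $u(0) = M$, fix any number $m$ with
$$ \max_{\partial D} u < m < M,$$
and put $v = \max(u-m,0)$ in $D$ and $v = 0$ elsewhere. The function $v$ is Lipschitz and compactly supported in $D$. For every Lipschitz function $\psi \geq 0$, we have
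\begin{equation} \label{weak}
\int \nabla v \cdot \nabla \psi \leq \mu \int_{\{v>0\}} (v+m) \psi.
\end{equation}
To see this, let $\chi = \min(v/\varepsilon, 1)$, multiply $-\Delta u = \mu u$ by $\chi \psi$ and integrate by parts. Since $\nabla u \cdot \nabla \chi \geq 0$, this gives $\int_D \chi \nabla u \cdot \nabla \psi \leq \mu \int_D \chi u \psi$. Letting $\varepsilon \downarrow 0$ yields \eqref{weak} by dominated convergence.

For $a>0$, let $\rho(x) = c_d\, a^d e^{-a|x|}$, where $c_d$ is chosen so that $\int \rho = 1$, and set
$$ A(a) = \int (v+m) \rho = m + \int v \rho.$$

\begin{lemma} We have $m>0$ and, if $a^2 = 2(\lambda_1 - \mu)$, then $A(a) \leq (1+2\delta)\, m$.
\end{lemma}
\begin{proof} Since $|\nabla \rho| = a \rho$, the product rule gives, almost everywhere,
$$ |\nabla (v \sqrt{\rho})|^2 = \nabla v \cdot \nabla (v \rho) + \frac{a^2}{4} v^2 \rho.$$
The variational characterization of $\lambda_1$, followed by \eqref{weak} with $\psi = v\rho$, shows that
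$$ \lambda_1 \int v^2 \rho \leq \int |\nabla (v \sqrt{\rho})|^2 \leq \left(\mu + \frac{a^2}{4}\right) \int v^2 \rho + \mu m \int v \rho.$$
Take $a^2 = 2(\lambda_1 - \mu)$. By Cauchy--Schwarz and the last display,
$$ \left( \int v \rho \right)^2 \leq \int v^2 \rho \leq 2 \delta m \int v \rho.$$
Since $v(0) > 0$, we conclude that $0 < \int v \rho \leq 2 \delta m$, which proves both claims.
\end{proof}

\subsection{A Mean Value Inequality.} As $a \rightarrow \infty$, the weight concentrates at the origin and $A(a) \rightarrow v(0) + m = M$. A second test function controls how fast $A$ can grow.

\begin{lemma} For every $a>0$,
$$ M \leq \left(1 + \frac{\mu}{a^2}\right)^{\frac{d+1}{2}} A(a).$$
\end{lemma}
\begin{proof} Let $\psi = (1 + a|x|)\rho$. From $\nabla \psi = -a^2 x \rho$ and $a\, \partial_a \rho = (d - a|x|)\rho$, we get
$$ -\Delta \psi = a^3\, \partial_a \rho \qquad \mbox{and} \qquad \psi = (d+1) \rho - a\, \partial_a \rho.$$
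Because $m>0$, the right side of \eqref{weak} only increases if we integrate over $\mathbb{R}^d$. Hence
$$ a^3 A' = -\int v \Delta \psi = \int \nabla v \cdot \nabla \psi \leq \mu \int (v+m) \psi = \mu \big( (d+1) A - a A' \big).$$
It follows that
$$ \frac{\partial}{\partial a} \log \left[ \left(1 + \frac{\mu}{a^2}\right)^{\frac{d+1}{2}} A \right] = \frac{A'}{A} - \frac{(d+1)\mu}{a(a^2+\mu)} \leq 0.$$
The bracket is thus nonincreasing in $a$, and it tends to $M$ as $a \rightarrow \infty$.
\end{proof}

\subsection{An Inequality for Eigenvalues.} The next lemma follows from \cite[Lemma 1]{mpw}, which rests on the Szeg\H{o}--Weinberger inequality and estimates for Bessel zeros. We give a direct proof by two classical devices. The upper bound on $\mu_1$ uses linear test functions (compare \cite{korn, pol} and, for the ball, \cite{stein}). The lower bound for the Dirichlet eigenvalue of the ball is Lorch's \cite{lorch}, and we verify it by Barta's method \cite{barta}.

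\begin{lemma} If $d \geq 2$, then $\lambda_1 \geq \frac{d+3}{4}\, \mu_1$.
\end{lemma}
\begin{proof} Scale and translate $D$ so that it has the volume of the unit ball $B$ and its center of mass is the origin. Each coordinate $x_i$ then has mean zero on $D$, so $\mu_1 \int_D x_i^2 \leq \int_D |\nabla x_i|^2 = |B|$. The sets $D \setminus B$ and $B \setminus D$ have equal volume, and $|x|$ is larger on the first. Summing over $i$, we find
$$ d\, |B| \geq \mu_1 \int_D |x|^2 \geq \mu_1 \int_B |x|^2 = \mu_1 \frac{d\, |B|}{d+2},$$
that is, $\mu_1 \leq d+2$.

The Faber--Krahn inequality \cite[Theorem 3.2.1]{henrot} states that $\lambda_1(D) \geq \lambda_1(B)$ whenever $|D| = |B|$. The function $g = (1-|x|^2) e^{-d|x|^2/4}$ is positive in $B$, vanishes on $\partial B$ and satisfies
$$ -\Delta g = \left(2d + \frac{d^2}{2} - \frac{d^2}{4}|x|^2\right) g \geq \frac{d(d+8)}{4}\, g \qquad \mbox{in}~B.$$
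Integrating against the positive first Dirichlet eigenfunction of $B$ and using Green's identity gives $\lambda_1(B) \geq d(d+8)/4$. Finally, $d(d+8) \geq (d+2)(d+3)$ for $d \geq 2$.
\end{proof}

\subsection{Finishing the Proof.} Choose $a^2 = 2(\lambda_1 - \mu)$, so that $\mu/a^2 = \delta/2$. Lemmas 1 and 2 give
$$ M \leq (1+2\delta) \left(1 + \frac{\delta}{2}\right)^{\frac{d+1}{2}} m.$$
Letting $m \downarrow \max_{\partial D} u$ proves the general version.

Now let $\mu = \mu_1$. If $d=1$, then $u$ is half a period of a cosine and attains its positive maximum at an endpoint. If $d \geq 2$, put $n = (d-1)/2$. Lemma 3 says that $\mu_1 < \lambda_1$ and $\delta \leq 2/n$. By the general version, $\max_{\partial D} u$ is positive and
$$ \max_{\overline{D}} u \leq \left(1 + \frac{4}{n}\right) \left(1 + \frac{1}{n}\right)^{n+1} \max_{\partial D} u.$$
Both factors decrease in $n$, the second because its logarithmic derivative equals $\log(1+1/n) - 1/n < 0$. The constant is therefore largest at $n = 1/2$, where it equals $27\sqrt{3} < 47$. This proves the abridged version. \qed

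\subsection{A Final Remark.} The same proof works with $a^2 = 4\theta(\lambda_1 - \mu)$ for any $0 < \theta < 1$, and gives the constant
$$ \left(1 + \frac{\delta}{1-\theta}\right) \left(1 + \frac{\delta}{4\theta}\right)^{\frac{d+1}{2}}.$$
For $\mu = \mu_1$ and $d \geq 2$, we may replace $\delta$ by its upper bound $4/(d-1)$. With $\theta = 1 - d^{-1/2}$, the resulting expression tends to $\sqrt{e}$ as $d \rightarrow \infty$. This is the asymptotic bound of \cite{mpw}, which was shown to be optimal in \cite{dht}.

\end{document}
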